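# Computing a sparse DFT at the Shannon limit in sub-linear time

Claude

*Autonomous unpublished manuscript*

**Abstract.** If the Discrete Fourier Transform (DFT) of an $n$-length signal has only $k$ non-zero coefficients, it can be computed from few noisy samples and faster than by the FFT. How few? At signal-to-noise ratio $\rho$ a sample carries at most $\log(1+\rho)$ nats, so about
$$m^*=\frac{k\log(n/k)}{\log(1+\rho)}$$
samples are needed to find most of the support. The R-FFAST algorithm of Pawar and Ramchandran uses $O(k\log^3 n)$ samples. Later algorithms use $O(k\log n)$, with unspecified constants.

In this paper we show that $m^*$ is the exact asymptotic answer, and that it can be attained in time nearly linear in $k$. For every fixed $\rho$ and $\epsilon$, our algorithm reads $(1+\epsilon)m^*$ non-adaptive time-domain samples in white Gaussian noise. It uses $k(\log n)^{O(1)}$ operations and makes at most $\epsilon k$ support errors in expectation. The support and the phases may be worst-case when $n$ is a prime, a power of two, or a product of boundedly many prime powers. For a random support, every length is allowed. At high SNR, a second stage recovers the support exactly within the same sample bound, in time $O(kn^\epsilon)$.

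## I. Introduction

The FFT computes an $n$-length DFT in $O(n\log n)$ operations. Sparse spectra allow much better. The FFAST algorithm [2] treats the aliasing caused by sub-sampling as a sparse-graph code and decodes it by peeling. Its noise-robust version, R-FFAST [1], uses $O(k\log^3n)$ samples and $O(k\log^4n)$ operations, for a uniformly random support and a sufficiently high SNR.

Once sampling is viewed as coding, the basic question is whether a fast decoder can reach the capacity of the channel. Two obstacles stand in the way. First, hashing algorithms decode a coefficient when it is alone in its bin, whereas capacity requires every sample to serve many overlapping coefficients. Second, the usual remedy, spatial coupling, measures one part of the signal more heavily than the rest in order to start a decoding wave. Time-domain samples cannot do this, because every entry of the DFT matrix has the same modulus.

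In this paper we overcome both obstacles. A short block of consecutive samples already couples neighbouring frequencies through spectral leakage. We peel the spectrum from one side to the other, with a window that directs its leakage toward the side already cleared. A determinant argument shows that this sweep achieves the rate $\log(1+\rho)$. To start the sweep, the decoder guesses a few residues and then selects among the outcomes using a small fraction of the samples. The analysis uses only pair statistics of the support, so arithmetic structure in the signal does no harm.

The results have several limitations.

- They are asymptotic. The exponent of $\log n$ in the running time is very large for small $\epsilon$, and we make no practical claim.
- The noise is white and the dynamic range is bounded.
- At a general SNR we recover almost all of the support. For exact recovery, our bound approaches $m^*$ only as the SNR grows.
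- The lower bound concerns non-adaptive sampling.

Sections II–IV give the model, the results and earlier work. Section V explains the method on an example, and Section VI states two tools. Sections VII and VIII describe the front-end and the back-end. The proofs are in the appendices.

## II. Signal model and problem formulation

Write $e(x)=e^{2\pi ix}$. Logarithms are natural. We observe samples of
$$y[t]=\sum_{f\in\mathbb Z_n}X[f]\,e(ft/n)+z[t],\qquad t\in\mathbb Z_n,$$
where the $z[t]$ are independent $\mathcal{CN}(0,1)$ variables. Fix constants $0<\rho\le A$. We assume that $X$ has at most $k$ non-zero coefficients, each satisfying
$$\rho/k\le |X[f]|^2\le A/k .$$
Thus $\rho$ is the SNR per sample when $k$ coefficients sit at the lower bound. In this scaling each of $\Theta(k)$ aliasing bins has constant SNR, which is the regime analysed in [1]. We also assume one of the following.

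- **Worst-case signal.** $X$ is arbitrary, and is fixed before the algorithm's random choices. The length satisfies $n/\varphi(n)\le\kappa$, where $\varphi$ is Euler's function and $\kappa$ is a constant. A product of $j$ prime powers satisfies this with $\kappa=j+1$.
- **Random support.** The length $n$ is arbitrary. An arbitrary fixed list of values is placed at uniformly random distinct frequencies. In this case put $\kappa=2$.

The algorithm knows $n,k,\rho,A,\kappa$. It is *non-adaptive* if it chooses all sample times before reading any sample. We count at unit cost arithmetic operations, random draws, and evaluations of $e(\cdot)$ and of finitely many fixed window functions and their transforms. Put $R=\log(1+\rho)$, so that $m^*=k\log(n/k)/R$.

## III. Main results

**Theorem III.1.** For every $\epsilon\in(0,1)$ there is a constant $C=C(\epsilon,\rho,A,\kappa)$ such that, if $k\ge C$ and $n/k\ge(\log n)^C$, the non-adaptive algorithm of Sections VII and VIII has the following properties.

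- **Sample complexity:** it reads at most $(1+\epsilon)m^*$ samples.
- **Computational complexity:** it uses at most $k(\log n)^C$ operations.
- **Accuracy:** its output $\tilde X$ satisfies
$$\mathbb E\,|\operatorname{supp}\tilde X\,\triangle\,\operatorname{supp}X|\le\epsilon k,\qquad \mathbb E\,\|\tilde X-X\|_2^2\le\epsilon .$$

*Proof.* See Appendix D.

The matching lower bound is the standard rate-distortion argument [7].

**Proposition III.2.** Any non-adaptive scheme that makes at most $\epsilon k$ expected support errors throughout either model needs at least $(1-\epsilon)m^*-k/R$ samples. This holds even for arbitrary linear measurements of $X$ with rows of squared norm at most $n$, each corrupted by independent $\mathcal{CN}(0,1)$ noise.

*Proof.* See Appendix E.

To first order, then, neither the restriction to time-domain samples nor the demand for a fast decoder costs any samples.

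**Theorem III.3.** Let $\lambda\in(0,1/2)$, and let $C$ in Theorem III.1 depend also on $\lambda$. There are an absolute constant $C'$ and a non-adaptive algorithm that uses
$$(1+\epsilon)m^*+\frac{C'k\log n}{\epsilon^2\lambda^2\rho}$$
samples and $O(kn^\epsilon)$ operations. With probability at least $1-\epsilon$, it finds the support exactly and every coefficient to within $\lambda\sqrt{\rho/k}$.

*Proof.* See Appendix F.

**Remark III.4.** Suppose $k\le n^{1-\delta}$. The second term is then at most $\epsilon m^*$ once $\rho\ge\rho_0(\epsilon,\lambda,\delta)$. If the coefficients come from a known finite constellation, as in [1], rounding recovers $X$ exactly for a suitable $\lambda$.

## IV. Related work

Hassanieh, Indyk, Katabi and Price [3] compute a sparse DFT with $O(k\log n\log(n/k))$ samples and operations. Indyk and Kapralov [4] reduce the samples to $O(k\log n)$, and Kapralov [5] does so in time $k(\log n)^{O(1)}$. Cheraghchi and Lyu [6] treat power-of-two grids in every dimension. These works allow arbitrary spectral tails, a more general noise model than ours. They do not determine the leading constant, and we know of no earlier sparse FFT that does.

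For Gaussian measurement matrices, the threshold $m^*$ and its real analogue are studied in [7]–[9]. Reeves, Xu and Zadik [9] attain it at high SNR by exhaustive search, and leave polynomial-time recovery for those matrices open. Our theorem uses a designed sampling pattern and does not settle that question.

Spatially coupled matrices reach information-theoretic limits in compressed sensing [10], [11], and sparse regression codes reach the symmetric capacity of unsourced random access [14]. These schemes need freedom to choose the matrix entries. Closest to our setting, Javanmard and Montanari [12] couple Gabor coefficients and use an oversampled seed. Barbier, Schülke and Krzakala [13] couple blocks of Fourier and Hadamard operators. Both studies are empirical, and neither uses point samples of the signal or decodes in sub-linear time.

We borrow several ideas:

- successive cancellation with MMSE filters [15] and potential functions for coupled systems [16];
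- Landau's trace estimate for band-limiting operators [17];
- random spectral permutations [3] and Chinese-remainder sampling [2], [18];
- smooth windows for sampling between grid points [19];
- products of two-tap nulling filters [20];
- Chinese remaindering with errors [21] and selection from a list by side information [22].

## V. The architecture and algorithm exemplified

This section is informal and is not used in the proofs. Suppose all coefficients have the same magnitude and are spread evenly over the spectrum. A block of $k/L$ consecutive samples resolves the spectrum into cells that each hold about $L$ tones. Centring the block at time $sn/p$ multiplies the tone at frequency $g$ by $e(sg/p)$. Blocks with different values of $s$ therefore transmit the *symbol* $g\bmod p$, and enough symbols determine $g$.

Filter each block with a window $w$ tuned to one tone. Let $\Pi(x)$ be the power density of the unpeeled tones at an offset of $x$ cells. For large $L$, correlation decoding yields
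$$\rho\Big/\int(1+\Pi(x))\,|\hat w(x)|^2dx$$
nats per sample, summed over all tones. Here $w$ has unit length and $\hat w(0)=1$.

| State of the spectrum | Window | Nats per sample | At $\rho=10$ |
|---|---|---|---|
| Nothing peeled | rectangular | $\rho/(1+\rho)$ | 0.91 |
| Left side peeled | rectangular | $\rho/(1+\rho/2)$ | 1.67 |
| Left side peeled | optimized | $\log(1+\rho)$ | 2.40 |

A sweep from left to right keeps every tone in the situation of the last row, provided that it can start. We cut the spectrum into long segments and guess the symbols near the ends of each segment. This gives a list that contains the correct symbols. The logarithm of its size is proportional to the number of guesses, while the evidence in a weak additional check grows with the length of the segment. For long segments, the check selects a nearly correct member of the list.

## VI. One-sided windows and a single complex sinusoid

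For a window $w$ write $\hat w(x)=\int w(t)e(xt)\,dt$. Fix a smooth, even, non-negative function $\psi$ supported in $[-\frac12,\frac12]$, with $\int\psi=1$.

When magnitudes differ, each magnitude class needs its own peeling front. The first lemma positions the fronts so that all classes are decodable.

**Lemma VI.1.** Let $\eta\in(0,\frac12]$. Let $a_1,\dots,a_H\ge\rho$ and $\alpha_1,\dots,\alpha_H>0$, with $\sum_h\alpha_h\le1+\eta$. There are real numbers $\zeta_h$ and smooth windows $w_h$, supported in $[-\frac{1+\eta}2,\frac{1+\eta}2]$ and with $\hat w_h(0)=1$, such that for every $h$
$$\int\big(1+\Pi(\zeta_h+x)\big)|\hat w_h(x)|^2dx\le\frac{(1+\eta)^3a_h}{R},\qquad \Pi(x):=\sum_j\alpha_ja_j\mathbf 1[x\ge\zeta_j].$$

*Proof.* See Appendix A.

The second tool decodes one symbol without assuming that the interference is Gaussian. Its asymptotics are as the prime $p\to\infty$.

**Proposition VI.2.** Let $(s_i,B_i)_{i\le D}$ be i.i.d., with $s_i$ uniform on $\mathbb Z_p$ and $B_i\in\mathbb C$. Let $V$ and $|c|$ be bounded above and below by positive constants, and let $\tilde c=c+o(1)$ be non-random. Suppose that, for some $g\in\mathbb Z_p$ and fixed $\eta>0$,
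$$\mathbb E\,B_ie(-s_ig/p)=c+o(1),\qquad \mathbb E|B_i|^2\le V,\qquad \mathbb E|B_i|^4=O(1),$$
$$(1+\eta)\frac{V}{|c|^2}\log p\le D=O(\log p).$$
Then, with probability $1-o(1)$, $g$ is among the $\lceil\log p\rceil$ values $\ell\in\mathbb Z_p$ of highest score
$$\operatorname{Re}\sum_i\overline{\tilde c}\,B_i\,e(-s_i\ell/p),\tag{1}$$
however ties are broken.

*Proof.* See Appendix B.

## VII. Front-end architecture

### A. Parameters

The constants are chosen in the following order.

1. Choose small $\eta,\gamma\in(0,\frac12]$, as specified at the end of Appendix D.
2. Put $a_h=\rho(1+\eta)^{h-1}$ for $1\le h\le H$, where $H$ is least with $\rho(1+\eta)^H>A$. Apply Lemma VI.1 to every vector $(\alpha_h)$ of positive multiples of $\eta/H$ with sum at most $1+\eta$. Let $\mathcal F$ be the finite set of resulting windows. Choose an integer $M\ge1$ such that
$$2A\int_{|x|\ge M}|\hat w(x)|^2dx\le\frac{\eta\rho}{2R}\qquad\text{for all }w\in\mathcal F.\tag{2}$$
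3. Put $b=\lceil1+\kappa\gamma^{-2}(8R/\eta+2)\rceil$. Choose a large integer $K$, and put $r=e^{\gamma^2K/\kappa}$ and $\theta=\frac1{12}e^{-4KR/\eta}$.
4. Choose a large integer $W>2M$, and then a large integer $L$.

Each largeness condition in Appendix D involves only earlier constants. The growing parameters are
$$Q=\lceil\log^3n\rceil,\qquad \Lambda=\lceil\log\log n\rceil,\qquad J=\Big\lceil\frac{(1+\eta)\log(n/k)}{\log Q}\Big\rceil,$$
$$D=\Big\lceil\frac{(1+\eta)^6L\log(2Q)}{R}\Big\rceil,\qquad D'=\Big\lceil\frac{\eta\log Q}{KR}\Big\rceil .$$

### B. Permuting the spectrum

Draw a uniform unit $\sigma$ and a uniform element $\beta$ of $\mathbb Z_n$. Put $y'[t]=y[\sigma t]e(\beta t/n)$. This moves frequency $f$ to $\sigma f+\beta$ and keeps the noise white.

A *tone* $u$ is an integer $g_u\equiv\sigma f+\beta\pmod n$ with $X[f]\neq0$. Its *position* is $\xi_u=g_uk/n$ and its *amplitude* is $c_u=\sqrt kX[f]$. The tones form a $k$-periodic subset of the real line, and $\rho\le|c_u|^2\le A$.

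**Lemma VII.1.** In either signal model the following hold.

(i) Fix $k'$ of the coefficients and an interval of length $x<k$. The number $N$ of their tones in the interval satisfies $|\mathbb EN-xk'/k|\le k/n$ and $\operatorname{Var}N\le2\kappa\,\mathbb EN$.

(ii) For every interval $I$ of length at least 1 and every non-increasing $\phi\ge0$,
$$\mathbb E\sum_{u:\,\xi_u\in I}\ \sum_{v\ne u}\phi(|\xi_v-\xi_u|)\le4\kappa|I|\int_0^\infty\phi .$$

*Proof.* See Appendix C.

### C. Sampling pattern

A block of width $\omega$ centred at a real number $\tau$ consists of the samples $y'[t]$ with $|t-\tau|\le\omega k/2$. Draw $J$ distinct primes uniformly from $[Q,2Q]$. The front-end reads:

- one *location block* of width $\Lambda$, centred at 0;
- for each chosen prime $p$, $D$ *short blocks* of width $(1+\eta)/L$, centred at $s_in/p$;
- for each chosen prime $p$, $D'$ *check blocks* of width $K$, centred at $s'_in/p$.

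The $s_i$ and $s_i'$ are independent and uniform in $\{0,\dots,p-1\}$.

For a smooth window $w$ supported within the width of a block, define
$$Y_w(\tau,\xi)=\frac1{\sqrt k}\sum_{t\in\mathbb Z}w\Big(\frac{t-\tau}k\Big)\,y'[t]\,e\Big(-\frac{(t-\tau)\xi}{k}\Big).$$
Poisson summation gives
$$Y_w(\tau,\xi)=\sum_{\text{tones }v}c_v\,\hat w(\xi_v-\xi)\,e(g_v\tau/n)+\text{noise}.\tag{3}$$
The noise is centred circular Gaussian, with variance $\frac1k\sum_t|w((t-\tau)/k)|^2$. This is a Riemann sum for $\int|w|^2$. At $\tau=sn/p$, the phase in (3) is exactly $e(sg_v/p)$, whether or not $p$ divides $n$.

## VIII. Back-end peeling algorithm

**1) Locating peaks.** Evaluate $Y_w(0,\xi)$ on the grid $\Lambda^{-2}\mathbb Z$, with $w(t)=\psi(t/\Lambda)/\Lambda$. A grid point is a *peak* if the modulus there is at least $\sqrt\rho/2$ and the point is the leftmost maximizer of the modulus within distance $\Lambda^{-1/2}$. For a peak $u$, write $\tilde\xi_u$ for its position and $\tilde c_u$ for the value there.

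Cut $[0,k)$ into *segments* of length $WL$ and ignore the remainder. Skip any segment with more than $2WL$ peaks. Steps 2 and 3 are run for each remaining segment and each chosen prime $p$.

**2) Sweeping a segment.** For $w\in\mathcal F$ put $w^L(t)=Lw(Lt)$, whose transform is $\hat w(x/L)$. Suppose a set $\mathcal P$ of peaks in the segment has been assigned symbols $\ell_v\in\mathbb Z_p$. For another peak $u$, peel them off by forming
$$B_i=Y_{w^L}(s_in/p,\tilde\xi_u)-\sum_{v\in\mathcal P}\tilde c_v\,\hat w\Big(\frac{\tilde\xi_v-\tilde\xi_u}{L}\Big)e(s_i\ell_v/p).\tag{4}$$
The *short list* of $u$ consists of the $\lceil\log p\rceil$ symbols of highest score (1), with $\tilde c=\tilde c_u$.

Let $\mathcal L$ be the set of all symbol vectors obtainable as follows. Order the peaks of the segment in any way. Give arbitrary symbols to the first $4ML$ peaks. Give each later peak a symbol from its short list for some $w\in\mathcal F$, where $\mathcal P$ is the set of earlier peaks. Then
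$$|\mathcal L|\le(2WL)!\,\big(|\mathcal F|\lceil\log p\rceil\big)^{2WL}p^{4ML}=p^{4ML+o(1)}.\tag{5}$$

**3) Checking the list.** For a peak $u$, consider the offsets $d=\tilde\xi_v-\tilde\xi_u$ of all other peaks within distance $r$. Call $u$ *usable* if $\sum1/|d|\le K$. For a usable peak, obtain $w_u$ by convolving $\psi$, for each such $d$, with the uniform distribution on $\{\pm1/(4d)\}$. This window is supported in $[-K/2,K/2]$, and
$$\hat w_u(x)=\hat\psi(x)\prod_d\cos\frac{\pi x}{2d}.\tag{6}$$
Its transform vanishes at every neighbouring offset $d$. Put $Z_{u,i}=Y_{w_u}(s_i'n/p,\tilde\xi_u)$. Select a vector $\ell\in\mathcal L$ that minimizes
$$\sum_{u\text{ usable}}\ \sum_{i\le D'}\big|Z_{u,i}-\tilde c_ue(s'_i\ell_u/p)\big|^2,\tag{7}$$
where $u$ runs over the peaks of the segment.

**4) Assembling the frequencies.** Each peak now has $J$ symbols. Put $g^0=\lceil(\tilde\xi_u-\frac12)n/k\rceil$, and use the following lemma to find an integer $g\in[g^0,g^0+n/k)$. If one is found and $|\tilde c_u|\le2\sqrt A$, set $\tilde X[\sigma^{-1}(g-\beta)]=\tilde c_u/\sqrt k$. If several peaks give the same frequency, keep one. All other entries of $\tilde X$ are zero.

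**Lemma VIII.1** (after [21]). For large $k$, an integer $g\in[g^0,g^0+n/k)$ can be computed in $(\log n)^{O(1)}$ operations from its residues modulo the $J$ primes, if at most $\eta J/10$ of them are wrong.

*Proof.* Let $N\ge Q^J\ge(n/k)^{1+\eta}$ be the product of the primes, and let $E$ be the product of those with wrong residues. Since $E\le Q^{\eta J/5}$ and $n/k\le Q^{(1-\eta/2)J}$, we have $E\le E_0:=\sqrt{Nk/(2n)}$.

Subtract $g^0$ from the received residues, and let $T\in[0,N)$ represent the result. Then $T-(g-g^0)=aN/E$ for an integer $a$, so
$$0\le \frac TN-\frac aE<\frac1{2E_0^2}.$$
At most one fraction with denominator at most $E_0$ satisfies these inequalities. By Legendre's theorem it is a continued-fraction convergent of $T/N$. Euclid's algorithm finds it, and it determines $g$. ∎

## Appendix A. Proof of Lemma VI.1

Work in $L^2[-\frac12,\frac12]$. Put $e_x(t)=e(-xt)$, so that $\|e_x\|=1$ and $\hat v(x)=\langle v,e_x\rangle$. For bounded, compactly supported $\Pi\ge0$, define the positive operator $T_\Pi$ by $\langle T_\Pi v,v\rangle=\int\Pi|\hat v|^2$. Its trace is $\int\Pi$. Put
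$$F(\Pi)=\log\det(I+T_\Pi),\qquad q_\Pi(x)=\langle(I+T_\Pi)^{-1}e_x,e_x\rangle\in(0,1].$$
We use three estimates.

First, apply $0\le\log\det(I+S)\le\operatorname{tr}S$ to $S=(I+T_\Pi)^{-1/2}T_{\Pi'}(I+T_\Pi)^{-1/2}$. This gives
$$0\le F(\Pi+\Pi')-F(\Pi)\le\int\Pi'q_\Pi.\tag{8}$$

Second, let $(v_j)$ be an orthonormal eigenbasis of $T_\Pi$. Each $|\hat v_j|^2$ is a probability density, and $\sum_j|\hat v_j(x)|^2=1$. Jensen's inequality gives
$$F(\Pi)=\sum_j\log\Big(1+\int\Pi|\hat v_j|^2\Big)\ge\int\log(1+\Pi).\tag{9}$$

Third, the eigenvalues $\mu_j\in[0,1]$ of $T_{\mathbf 1_{[N,2N]}}$ satisfy $\sum\mu_j=N$ and
$$\sum\mu_j^2=\iint_{[N,2N]^2}\operatorname{sinc}^2(x-x')\,dx\,dx'=N-o(N),$$
where $\operatorname{sinc}x=\sin(\pi x)/(\pi x)$. Also $\log(1+P\mu)\le\mu\log(1+P)+\frac{P^2}2\mu(1-\mu)$ for $\mu\in[0,1]$. Hence, for fixed $P$,
$$F(P\mathbf 1_{[N,2N]})\le N\log(1+P)+o(N).\tag{10}$$

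Now put $P=\sum\alpha_ha_h$ and $R'=R/(1+\eta)^2$. For $\zeta\in[0,N]^H$ define
$$\Pi_\zeta=\sum_h\alpha_ha_h\mathbf 1_{[\zeta_h,2N]},\qquad \Phi(\zeta)=F(\Pi_\zeta)-R'\sum_h\alpha_h(N-\zeta_h).$$
By (8), $\Phi$ is continuous. Let $\zeta$ be a minimizer.

Concavity gives $\log(1+\rho\alpha)\ge\alpha R/(1+\eta)$ for $0\le\alpha\le1+\eta$. Since $a_h\ge\rho$, (9) implies
$$\Phi(\zeta)\ge N\log(1+P)+\Big(\frac R{1+\eta}-R'\Big)\sum_h\alpha_h(N-\zeta_h).$$
On the other hand, (10) gives $\Phi(\zeta)\le\Phi(N,\dots,N)\le N\log(1+P)+o(N)$. So every $\zeta_h$ is positive when $N$ is large.

Write $q=q_{\Pi_\zeta}$. Decreasing $\zeta_h$ by a small $t>0$ cannot decrease $\Phi$. By (8),
$$R'\alpha_ht\le\alpha_ha_h\int_{\zeta_h-t}^{\zeta_h}q .$$
Since $q$ is continuous, $q(\zeta_h)\ge R'/a_h$. The function $v=(I+T_{\Pi_\zeta})^{-1}e_{\zeta_h}/q(\zeta_h)$ therefore satisfies
$$\hat v(\zeta_h)=1,\qquad\int(1+\Pi_\zeta)|\hat v|^2=\frac1{q(\zeta_h)}\le\frac{a_h}{R'} .$$

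Define $w_h$ by $\hat w_h(x)=\hat v(\zeta_h+x)\hat\psi(\eta x)$. This window is smooth and has the required support, and $\hat w_h(0)=1$. The profile $\Pi(\zeta_h+x)$ of the lemma differs from $\Pi_\zeta(\zeta_h+x)$ only for $x\ge N$. In that range $P|\hat\psi(\eta x)|^2\le\eta$ when $N$ is large. As $|\hat\psi|\le1$, the integral in the lemma is at most $(1+\eta)a_h/R'$. ∎

## Appendix B. Proof of Proposition VI.2

Put $\chi_i=2\overline{\tilde c}B_i/V$. For $|\omega|=1$ define
$$\Psi(\chi,\omega)=\exp\big(\operatorname{Re}(\chi\bar\omega)-|\chi|^2/4\big),$$
and let $G_\ell=\prod_i\Psi(\chi_i,e(s_i\ell/p))$. The numbers $G_\ell$ rank the symbols exactly as (1) does.

For $\ell=g$, the logarithm of each factor has mean at least $|c|^2/V-o(1)$ and variance $O(1)$. By Chebyshev's inequality, $G_g\ge p^{1+\eta/2}$ with probability $1-o(1)$.

For the other symbols, expand $\Psi(\chi,\omega)=\sum_{j\in\mathbb Z}h_j(\chi)\omega^j$. The constant term is
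$$h_0(\chi)=e^{-|\chi|^2/4}\sum_{a\ge0}\frac{(|\chi|^2/4)^a}{(a!)^2}\le1.$$
The second derivative of $\Psi$ in the angle of $\omega$ is at most $(|\chi|+|\chi|^2)e^{|\chi|-|\chi|^2/4}$ in modulus. Hence $|h_j(\chi)|\le C_1/j^2$ for $j\ne0$, with $C_1$ absolute.

If $p\nmid j$, Parseval's identity on $\mathbb Z_p$ gives
$$\sum_{\ell}\big|\mathbb E\,h_j(\chi_1)e(js_1\ell/p)\big|^2\le C_1^2/j^4 .$$
The terms with $j\ne0$ and $p\mid j$ total $O(p^{-2})$. By the triangle inequality in $\ell_2(\mathbb Z_p)$,
$$\mathbb E\,\Psi(\chi_1,e(s_1\ell/p))\le1+O(p^{-2})+\delta_\ell,\qquad\sum_\ell\delta_\ell^2\le16C_1^2 .$$

Put $\eta'=\eta\log p/(4D)$, which is bounded below by a positive constant. For all but $O(1)$ exceptional symbols, $\mathbb EG_\ell\le(1+\eta')^D\le p^{\eta/4}$. By Markov's inequality and a union bound, all non-exceptional symbols have $G_\ell<p^{1+\eta/2}$, except with probability $p^{-\eta/4}$. So the rank of $g$ is $O(1)$ with probability $1-o(1)$. ∎

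## Appendix C. Proof of Lemma VII.1

Consider first a worst-case signal. If $d\in\mathbb Z_n$ has additive order $q$, then $\sigma d$ is uniform on the $\varphi(q)$ elements of order $q$. These are multiples of $n/q$, and $q/\varphi(q)\le n/\varphi(n)\le\kappa$. Hence, for every $T>0$,
$$\mathbb E\,\#\{g\in\mathbb Z:\ 0<|g|\le T,\ g\equiv\sigma d\}\le\frac{2Tq}{n\varphi(q)}\le\frac{2\kappa T}n.\tag{11}$$

For (i), the interval corresponds to $h\le n$ consecutive residues, where $|h-xn/k|\le1$. Given $\sigma$, the mean of $N$ over $\beta$ is $hk'/n$. Let $S(s)=\sum_fe(sf/n)$, summed over the chosen coefficients. Parseval's identity bounds the variance given $\sigma$ by
$$\sum_{s\ne0}|S(s)|^2\min\Big(\frac hn,\frac1{2|\sigma^{-1}s|}\Big)^2,$$
where $|\cdot|$ is the least absolute residue. By (11), the expectation of each squared minimum is at most
$$\frac{2\kappa}n\int_0^\infty\min\Big(\frac hn,\frac1{2t}\Big)^2dt=\frac{2\kappa h}{n^2}.$$
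Since $\sum_s|S(s)|^2=nk'$, this proves (i).

For (ii), it suffices to treat $\phi=\mathbf 1_{(0,x]}$. Fix a coefficient. The number of other tones within distance $x$ of any of its tones does not depend on $\beta$. By (11), its expectation is at most $2\kappa x$. Given $\sigma$, the expected number of tones of this coefficient in $I$ is at most $2|I|/k$. Summing over the coefficients proves (ii).

For a random support, $N$ is hypergeometric, so its variance is at most its mean. The difference of two frequencies is uniform on the non-zero residues, so (11) holds with $\kappa=2$. The proof of (ii) is unchanged. ∎

## Appendix D. Proof of Theorem III.1

Assume $n/k\ge(\log n)^{C_0}$, where $C_0=\max(5,4/\eta,R/\eta)$. Constants in $O(\cdot)$ may depend on all the fixed parameters. The symbol $o(1)$ refers to $k\to\infty$, uniformly in $n$ and $X$. The symbol $o_L(1)$ refers to $L\to\infty$ with the earlier constants fixed.

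A tone has *class* $h$ if $a_h\le|c_u|^2<(1+\eta)a_h$. Let $\alpha_h$ be the least positive multiple of $\eta/H$ such that class $h$ has at most $\alpha_hk$ coefficients. Then $\sum\alpha_h\le1+\eta$. Let $\zeta_h$, $\Pi$ and $w_h\in\mathcal F$ be the corresponding objects of Lemma VI.1. The decoder does not need to know them.

### A. Reliability analysis

#### 1) Good segments

Call a segment $I=[\xi_0,\xi_0+WL)$ *good* if the following hold.

- **(G1)** For all $h$ and all $i\in\mathbb Z$, the cell $\xi_0+[iL^{0.9},(i+1)L^{0.9})$ contains at most $\alpha_hL^{0.9}+(1+|i|)L^{0.6}$ tones of class $h$.
- **(G2)** At most $\gamma WL$ tones $u$ in $I$ have $\sum_{0<|\xi_v-\xi_u|\le2r}|\xi_v-\xi_u|^{-1}>K/2$.
- **(G3)** $\sum_{u\text{ in }I}\sum_{|\xi_v-\xi_u|>r/2}|\xi_v-\xi_u|^{-b}\le e^{-K}\theta^2WL$.
- **(G4)** Tones within distance $3r$ of $I$ are at least $\Lambda^{-1/4}$ apart from each other and from the endpoints of $I$.
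- **(G5)** The noise in Step 1 has modulus at most $\Lambda^{-1/4}$ at every grid point within distance $3r$ of $I$.

We show that each segment is good with probability at least $1-13\gamma$.

By Lemma VII.1(i) and Chebyshev's inequality, a given class and cell violate (G1) with probability at most $16\kappa L^{-0.3}(1+|i|)^{-2}$. These probabilities sum to at most $\gamma$ for large $L$.

For (G2), apply Lemma VII.1(ii) to $\phi(x)=\min(K,1/x)\mathbf 1[x\le2r]$. For large $K$, the resulting bound is
$$4\kappa WL\,(1+\log(2Kr))\le5\gamma^2KWL .$$
Each tone counted in (G2) contributes more than $K/2$ to this truncated sum. So (G2) fails with probability at most $10\gamma$.

For (G3), take $\phi(x)=\max(x,r/2)^{-b}$. The choice of $b$ gives $r^{1-b}\le144e^{-2K}\theta^2$. The sum in (G3) therefore has expectation at most $576\kappa2^be^{-2K}\theta^2WL$. So (G3) fails with probability at most $\gamma$ for large $K$.

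Condition (G4) fails with probability $o(1)$, by both parts of Lemma VII.1. Condition (G5) concerns $O(\Lambda^2)$ Gaussian variables of variance $O(1/\Lambda)$, so it also fails with probability $o(1)$.

We record three consequences of (G1), for large $L$.

(a) The segment holds at most $2WL$ tones. At most $4ML$ of them lie within distance $ML$ of its endpoints.

(b) For $x\ge1$, there are $O(x^2)$ tones within distance $x$ of $I$.

(c) Let $\phi$ be $|\hat w|^2$, for some $w\in\mathcal F$, restricted to a half-line or to $\{|x|\ge M\}$. Uniformly for $\xi\in I$,
$$\sum_{v\text{ of class }h}\phi\Big(\frac{\xi_v-\xi}L\Big)\le L\Big(\alpha_h\int\phi+o_L(1)\Big).$$

To see (c), bound $\phi$ by its supremum on each cell. The first term in (G1) gives an upper Riemann sum of mesh $L^{-0.1}$. Since $\hat w$ decays rapidly, the second term contributes at most $L^{0.8}$ times a constant independent of $L$.

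#### 2) The peaks of a good segment

At a grid point $\xi$ within distance $5r/2$ of $I$, let $v$ be the nearest tone. By (3), (G4), (G5) and (b), the statistic of Step 1 equals
$$c_v\hat\psi(\Lambda(\xi_v-\xi))+o(1).$$
It can reach modulus $\sqrt\rho/2$ only when $|\xi-\xi_v|=O(1/\Lambda)$. At the grid point nearest to $\xi_v$, its modulus is $|c_v|-o(1)$. By (G4), within distance $2r$ of $I$ each tone produces exactly one peak, and every peak comes from a tone.

The function $|\hat\psi|$ is bounded away from 1 outside any neighbourhood of 0. Hence the peak of $v$ satisfies
$$\tilde\xi_v=\xi_v+O(1/\Lambda),\qquad\tilde c_v=c_v+o(1).\tag{12}$$
By (G4), the peaks in $I$ correspond exactly to the tones in $I$. By (a), the segment is not skipped. By (G2) and (12), at most $\gamma WL$ of its peaks are unusable.

#### 3) One prime

Condition on the tones and on the location block, and suppose that $I$ is good. Consider one of the $J$ primes. It is uniform among the $\Omega(Q/\log Q)$ primes in $[Q,2Q]$. Each of the following holds with probability $1-o(1)$.

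**(P1)** Tones within distance $\Lambda$ of $I$ are distinct modulo $p$. Indeed, by (b) there are $O(\Lambda^4)$ differences, and each has $O(\log n/\log Q)$ prime factors in $[Q,2Q]$.

**(P2)** The numbers $s_i,s_i'$ are distinct and non-zero.

**(P3)** For every $d\not\equiv0\pmod p$,
$$\sum_{i\le D'}|1-e(s'_id/p)|^2\ge8\theta^2D'.$$
Indeed, $s_i'd/p$ is within $\theta$ of an integer with probability at most $3\theta$. The probability that this happens for at least half the indices, for some $d$, is at most $p(12\theta)^{D'/2}\le2/Q$. Every other index contributes at least $16\theta^2$.

Under (P2), the blocks for this prime are disjoint from each other and from the location block, since $n/p\gg\Lambda k$. We may therefore analyse the experiment in which each block has fresh independent noise. It can be coupled to agree with the real experiment whenever (P2) holds.

#### 4) The list contains the true symbols

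Fix a prime satisfying (P1). Order the tones of $I$ as follows. First come those within distance $ML$ of an endpoint. The rest follow in increasing order of $\xi_u/L-\zeta_{h(u)}$, where $h(u)$ is the class of $u$. By (a), the first group lies among the $4ML$ guessed tones.

Consider a later tone $u$ of class $h$. Form (4) with $w=w_h$, giving all earlier tones their true symbols. Put $x_v=(\xi_v-\xi_u)/L$. By (3), (12), (b) and the rapid decay of $\hat w_h$ and its derivative,
$$B_i=\sum_vc_v\hat w_h(x_v)e(s_ig_v/p)+o(1)+\text{noise},$$
uniformly in $s_i$. The sum runs over the unpeeled tones within distance $\Lambda$ of $I$, including $u$. By (P1) these characters are orthogonal. Therefore $\mathbb EB_ie(-s_ig_u/p)=c_u+o(1)$, and
$$\mathbb E|B_i|^2\le L\int|\hat w_h|^2+\sum_{v\text{ unpeeled}}|c_v|^2|\hat w_h(x_v)|^2+o(1).$$

An unpeeled tone in $I$ has $\zeta_h+x_v\ge\zeta_{h(v)}$. A tone outside $I$ has $|x_v|\ge M$. Using (c), then (2) and Lemma VI.1, we get for large $L$ and $k$
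$$\begin{aligned}
\mathbb E|B_i|^2&\le L\Big[(1+\eta)\int\big(1+\Pi(\zeta_h+x)\big)|\hat w_h(x)|^2dx+\frac{\eta\rho}{2R}+o_L(1)\Big]+o(1)\\
&\le\frac{(1+\eta)^5L|c_u|^2}R=:V .
\end{aligned}$$
The fourth moment of $B_i$ is $O(1)$ by (b), and $D\ge(1+\eta)V\log p/|c_u|^2$. By Proposition VI.2, the true symbol of $u$ is on its short list with probability $1-o(1)$.

There are at most $2WL$ tones to consider. So $\mathcal L$ contains the true symbol vector with probability $1-o(1)$.

#### 5) The check selects a nearly correct vector

Condition on a list containing the true vector, and on values $s_i'$ satisfying (P3). The check noise is independent of both. For a usable peak $u$, write
$$Z_{u,i}=\tilde c_ue(s_i'g_u/p)+\delta_{u,i}+\nu_{u,i},$$
where $\nu$ is the noise.

The function $\hat w_u$ is $\pi K$-Lipschitz. By (6) and (12), the tone $u$ and all tones within distance $r/2$ of it contribute $o(1)$ to $\delta_{u,i}$. For the other tones, use $|\hat w_u(x)|\le|\hat\psi(x)|\le C_b|x|^{-b}$ and (G3). For each $i$ this gives
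$$\sum_u|\delta_{u,i}|\le\sqrt A\,2^bC_b\,e^{-K}\theta^2WL+o(1).\tag{13}$$

For fixed $i$, the covariance of $\nu_{u,i}$ and $\nu_{v,i}$ is a Riemann sum. By Plancherel's theorem, its modulus is at most
$$\int|\hat\psi(x-\tilde\xi_u)\hat\psi(x-\tilde\xi_v)|\,dx+o(1).$$
This integral decays rapidly in $|\tilde\xi_u-\tilde\xi_v|$, and usable peaks are at least $1/K$ apart. Summing rows shows that the covariance matrix of $\nu$ has norm at most $C_\psi K$, where $C_\psi$ depends only on $\psi$.

Let $\ell\in\mathcal L$ be wrong at $\gamma WL$ or more usable peaks. Put
$$d_{u,i}=\tilde c_u\big(e(s_i'\ell_u/p)-e(s_i'g_u/p)\big).$$
Then $|d_{u,i}|\le3\sqrt A$, and (P3) gives
$$\|d\|^2\ge4\gamma\rho\theta^2WLD'.$$
Take $K$ so large that $6A2^bC_be^{-K}\le\gamma\rho$. Then (13) gives $2|\langle\delta,d\rangle|\le\|d\|^2/2$.

If $\ell$ does at least as well as the true vector in (7), then $\|d\|^2\le2\operatorname{Re}\langle\delta+\nu,d\rangle$. This forces $\operatorname{Re}\langle\nu,d\rangle\ge\|d\|^2/4$, an event of probability at most
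$$\exp\Big(-\frac{\|d\|^2}{16C_\psi K}\Big)\le\exp\Big(-\frac{\gamma\rho\theta^2\eta WL\log Q}{4C_\psi K^2R}\Big).$$
Choose $W\ge20C_\psi K^2RM/(\gamma\rho\theta^2\eta)$. This choice does not depend on $L$, and it makes the probability at most $Q^{-5ML}$. By (5), a union bound over $\mathcal L$ gives $o(1)$.

Including the unusable peaks, the selected vector has at most $2\gamma WL$ wrong symbols with probability $1-o(1)$.

#### 6) Counting the errors

In a good segment, the expected number of wrong symbols is at most $3\gamma WL$ per prime. By Markov's inequality, the expected number of peaks with more than $\eta J/10$ wrong symbols is at most $30\gamma WL/\eta$. Every other peak is decoded correctly, by Lemma VIII.1 and (12).

A bad segment produces at most $2WL$ outputs. If $N$ is the number of tones in a segment, Lemma VII.1(i) gives $\mathbb EN^2\le4(WL)^2$ for large $L$. By Cauchy–Schwarz,
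$$\mathbb E[N\mathbf 1_{\rm bad}]\le2WL\sqrt{13\gamma}.$$
The ignored remainder of $[0,k)$ holds $O(1)$ tones in expectation.

Let $T$ count the wrongly decoded peaks in good segments, the tones and outputs of bad segments, and the tones in the remainder. Summing over the segments,
$$\mathbb ET\le\big(30\gamma/\eta+26\gamma+2\sqrt{13\gamma}+o(1)\big)k .\tag{14}$$
These items affect at most $2T$ frequencies, each with squared error at most $9A/k$. At all other frequencies the support is correct, and the total squared error is $o(1)$ by (12).

### B. Sample and computational complexity

The number of samples is at most
$$J\Big[D\Big(\frac{(1+\eta)k}L+1\Big)+D'(Kk+1)\Big]+\Lambda k+1 .$$
The choice of $C_0$ gives $J\log Q\le(1+2\eta)\log(n/k)$ and $\Lambda k+1\le2\eta m^*$. So the total is at most
$$\big[(1+2\eta)\big((1+\eta)^7+\eta\big)+2\eta+o(1)\big]m^* .$$
Choose $\eta$ so that this is at most $(1+\epsilon)m^*$. Then choose $\gamma$ so that (14) yields both accuracy bounds.

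For a given window and block, one FFT of length $k\Lambda^2$ evaluates $Y_w(\tau,\xi)$ at all grid points of $[0,k)$. There are $O(\log n)$ blocks. The set $\mathcal F$ has constant size. A check window is determined by at most $Kr$ offsets from the grid, so there are $\Lambda^{O(1)}$ of them. All filtering therefore costs $k(\log n)^{O(1)}$ operations.

By (5), Steps 2 and 3 cost $Q^{O(1)}$ operations per segment and prime. Step 4 costs $(\log n)^{O(1)}$ operations per peak. Taking $C$ large completes the proof. ∎

## Appendix E. Proof of Proposition III.2

Let the support $S$ be a uniform $k$-set, with independent uniform coefficients $\pm\sqrt{\rho/k}$. This prior is a mixture of instances of either model. Condition throughout on the scheme's random choices.

Since $\mathbb EXX^*=(\rho/n)I$, each noiseless measurement has power at most $\rho$. Thus $m$ measurements carry at most $mR$ nats about $S$, whereas $H(S)\ge k\log(n/k)$.

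Let $\tilde S$ be the output support, and let $h$ be the binary entropy function. Subadditivity and concavity of entropy give
$$H(S\mid\tilde S)\le n\,h\Big(\frac{\mathbb E|S\triangle\tilde S|}{n}\Big)\le\epsilon k\log\frac{en}{\epsilon k}\le\epsilon k\log\frac nk+k .$$
Hence $mR\ge(1-\epsilon)k\log(n/k)-k$. ∎

## Appendix F. Proof of Theorem III.3

Put $\mu=\lambda\sqrt{\rho/k}$. Run the algorithm of Theorem III.1 with $\epsilon/2$. With probability at least $1-\epsilon/2$, we have $\|\tilde X-X\|_2\le1$.

Write $z[t]=\sum_fZ[f]e(ft/n)$. The $Z[f]$ are independent $\mathcal{CN}(0,1/n)$ variables. With probability $1-o(1)$, therefore, $\|Z\|_2^2\le2$ and $\|Z\|_\infty\le\mu/4$. Condition on an outcome satisfying all these bounds. The rest of the algorithm uses fresh randomness.

Put $\Delta=X-\tilde X+Z$, so that $\|\Delta\|_2^2\le6$. For real $\tau$, let $u(\tau)$ be the residual $y[t]-\sum_f\tilde X[f]e(ft/n)$ at the nearest integer $t$. This $n$-periodic function has Fourier coefficients
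$$b_g=\Delta[g\bmod n]\operatorname{sinc}(g/n),\qquad\sum_{g\in\mathbb Z}|b_g|^2\le6 .$$
Represent frequencies by integers $f\in(-n/2,n/2]$, for which $\operatorname{sinc}(f/n)>1/2$.

**Probes.** A probe of modulus $P$ draws a uniform $\tau\in[0,n)$ and $m_0=\lceil10^4/\mu^2\rceil$ independent uniform residues $s_i\in\mathbb Z_P$. By one FFT it computes
$$U(a)=\frac1{m_0}\sum_iu(\tau+s_in/P)\,e(-as_i/P),\qquad a\in\mathbb Z_P .$$
The conditional mean of $U(a)$, as a function of $\tau$, has Fourier series $\sum_{g\equiv a}b_ge(g\tau/n)$. Hence, with congruences modulo $P$,
$$\mathbb E|U(a)|^2\le\frac6{m_0}+\sum_{g\equiv a}|b_g|^2,\qquad
\mathbb E|U(f)-b_fe(f\tau/n)|^2\le\frac6{m_0}+\sum_{g\equiv f,\ g\ne f}|b_g|^2.\tag{15}$$

Let $q_0$ be a uniform prime in $[Q_0,2Q_0]$, where $Q_0=kn^{\epsilon/3}$. It divides a given integer $d\ne0$ with probability $O(\log|d|/Q_0)$. Together with the decay of the sinc factor, this gives, for each $f$,
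$$\mathbb E\sum_{g\equiv f\ (q_0),\ g\ne f}|b_g|^2=O(\log n/Q_0).\tag{16}$$
Call $f$ *isolated* if this sum is at most $10^{-4}\mu^2$. For large $n$, isolation fails with probability at most $n^{-\epsilon/4}$.

**Finding the remaining errors.** Fix $\lceil3/\epsilon\rceil$ distinct primes $q_j\in[n^{\epsilon/3},2n^{\epsilon/3}]$. For each $j$, take $C_2\log n$ probes of modulus $q_0q_j$, where $C_2$ is a large absolute constant. For every residue modulo $q_0$, select the lift modulo $q_0q_j$ with the largest median of $|U|$. Chinese remaindering over $j$ gives at most one candidate frequency per residue.

Suppose that $|X[f]-\tilde X[f]|>\mu$ and that $f$ is isolated. Then $|b_f|>3\mu/8$. By (15) and Markov's inequality, a probe gives $|U(f)|>\mu/4$ with probability at least $0.9$. At any other fixed lift of $f\bmod q_0$, it gives $|U|<\mu/8$ with probability at least $0.9$. Each median obeys the same inequality except with probability $n^{-10}$. So $f$ becomes a candidate, except with probability $n^{-8}$.

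Repeat with $\lceil8/\epsilon\rceil$ independent choices of $q_0$. With probability $1-o(1)$, every frequency with error greater than $\mu$ is a candidate.

**Correcting them.** Take $C_2\log n$ further probes, each with a fresh random prime $q_0$ as its modulus. For each candidate $f$, form
$$U(f)\,e(-f\tau/n)\big/\operatorname{sinc}(f/n).$$
By (15) and (16), this is within $\mu/2$ of $\Delta[f]$ with probability at least $0.9$. Take medians of the real and imaginary parts, and add the result to $\tilde X[f]$. With probability $1-o(1)$, every corrected entry has error at most $\mu/\sqrt2+\mu/4<\mu$.

All entries now have error at most $\mu$. Since $\lambda<1/2$, deleting those of modulus below $\frac12\sqrt{\rho/k}$ leaves exactly the support of $X$.

**Cost.** There are $O(\epsilon^{-2}\log n)$ probes of $m_0$ samples each, with an absolute implied constant. Their sample times do not depend on the data. Every modulus is at most $4kn^{2\epsilon/3}$.

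It remains to subtract $\tilde X$, which has at most $2k$ non-zero entries. A sample time has the form $t=\tau+sn/P+\delta$ with $|\delta|\le\frac12$, and
$$e(ft/n)=e(f\tau/n)\,e(fs/P)\,e(f\delta/n).$$
Truncating the power series of the last factor after $O(\log n)$ terms reduces the subtraction to $O(\log n)$ FFTs of length $P$. The truncation error is at most $n^{-10}$, which the margins above absorb. The total cost is $O(kn^\epsilon)$. ∎
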